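\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\uX}{\underline{X}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{Hermite equivalence of polynomials: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{Summary}
Bhargava, Evertse, Gy\H{o}ry, Remete, and Swaminathan \cite{BEGRS} characterized Hermite equivalence of integer polynomials by means of orders and ideals. They also showed that, in each degree $n\ge4$, infinitely many Hermite equivalence classes contain more than one $\GL_2(\Z)$-equivalence class. In this paper, we give short, self-contained proofs of these results.

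The main simplification is in the second result, for which we use a new family of polynomials built from a Lucas sequence. Its properties follow from one polynomial identity, Eisenstein's criterion, and Hensel's lemma at the prime $2$. We also replace the computer-verified example of \cite{BEGRS}, in which polynomials with isomorphic orders fail to be Hermite equivalent, by one that can be checked by hand.

\subsection{Background}
Hermite \cite{H} introduced his equivalence relation in order to prove a finiteness theorem for polynomials of given degree and discriminant. In degrees $2$ and $3$, it agrees with $\GL_2(\Z)$-equivalence for separable polynomials \cite[\S4.2]{BEGRS}. Monic quartic examples separating the two notions come from work of B\'erczes, Evertse, and Gy\H{o}ry \cite{BEG}. Evertse \cite{E} showed that such examples are scarce in a fixed number field of degree at least $5$ with $5$-transitive Galois group.

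The only earlier construction of irreducible examples in all degrees that we know is that of \cite[\S5.5]{BEGRS}; it is also the one described in the survey \cite[\S3.3]{EG}. It starts from truncations of the generating series of the Catalan numbers. Inequivalence then depends on the irreducibility of an auxiliary sequence of polynomials. This is proved with Dumas' theorem, Nagura's theorem on primes in short intervals, estimates for real roots, and a computer check for $n\le38$. Finally, the parameters are chosen with the theorems of Chebotarev and Dirichlet. Our proof needs neither the auxiliary irreducibility statement nor any of these tools.

We do keep the outline of that construction. The substitution $\alpha\mapsto\alpha-c\alpha^2$, the rescaling by $c$, the use of Eisenstein's criterion, the obstruction to monicity modulo $c$, and the idea of singling out one root at a suitable prime all come from \cite{BEGRS}. What is new is the family, for which the suitable prime is always $2$.

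\subsection{Notions of equivalence}
Let $n\ge2$, and let
\[
f(X)=f_0X^n+\dots+f_n=f_0(X-\alpha_1)\cdots(X-\alpha_n)\in\Z[X],\qquad f_0\ne0.
\]
We write $D(f)$ for its discriminant and $F(X,Y)=Y^nf(X/Y)$ for its homogenization. With $\uX=(X_1,\dots,X_n)^T$, Hermite's form is
\[
[f](\uX)=f_0^{n-1}\prod_{i=1}^n(\alpha_i^{n-1}X_1+\alpha_i^{n-2}X_2+\dots+X_n).
\]
Let $g\in\Z[X]$ also have degree $n$, with leading coefficient $g_0$ and homogenization $G$. We call $f$ and $g$
\begin{itemize}
\item \emph{Hermite equivalent} if $[g](U\uX)=\pm[f](\uX)$ for some $U\in\GL_n(\Z)$;
\item \emph{$\GL_2(\Z)$-equivalent} if $G(X,Y)=\pm F(aX+bY,dX+eY)$ with $a,b,d,e\in\Z$ and $ae-bd=\pm1$;
\item \emph{$\Z$-equivalent} if both are monic and $g(X)=\varepsilon^nf(\varepsilon X+a)$ with $\varepsilon=\pm1$ and $a\in\Z$.
\end{itemize}
The third relation is a special case of the second. A polynomial is \emph{properly non-monic} if its $\GL_2(\Z)$-equivalence class has no monic member.

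\subsection{Main theorems}
Suppose that $D(f)\ne0$, and let $\alpha$ be the class of $X$ in $K_f=\Q[X]/(f)$. The \emph{invariant order} $R_f\subset K_f$ (see \cite{BM,N,W}) is the lattice with basis $1,\zeta_1,\dots,\zeta_{n-1}$, where
\[
\zeta_i=f_0\alpha^i+f_1\alpha^{i-1}+\dots+f_{i-1}\alpha.
\]
The \emph{invariant ideal} is $I_f=R_f+R_f\alpha$. The following are the first and third theorems of \cite[\S1.4]{BEGRS}.

\begin{thm}\label{main1}
Let $f,g\in\Z[X]$ have degree $n\ge2$, and in $(i)$ and $(ii)$ assume that their discriminants are nonzero.
\begin{itemize}
\item[$(i)$] The polynomials $f$ and $g$ are Hermite equivalent if and only if some ring isomorphism $R_f\to R_g$ takes the ideal class of $I_f^{n-1}$ to that of $I_g^{n-1}$.
\item[$(ii)$] If $f$ and $g$ are monic, they are Hermite equivalent if and only if $R_f\cong R_g$.
\item[$(iii)$] If $f$ and $g$ are $\GL_2(\Z)$-equivalent, and in particular if they are $\Z$-equivalent, then they are Hermite equivalent.
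\end{itemize}
\end{thm}

\begin{thm}\label{main2}
The following hold.
\begin{itemize}
\item[$(i)$] There are irreducible quartics $f,g\in\Z[X]$ of squarefree discriminant which satisfy $R_f\cong R_g$ and are not Hermite equivalent.
\item[$(ii)$] Let $n\ge4$, and fix one of three types: monic and reducible; monic and irreducible; primitive, irreducible, and properly non-monic. Then infinitely many Hermite equivalence classes contain two $\GL_2(\Z)$-inequivalent polynomials of degree $n$ and of that type.
\end{itemize}
\end{thm}

In the non-monic case we prove a little more: the Hermite equivalence classes that we construct contain no monic polynomial at all. The remaining theorem of \cite[\S1.4]{BEGRS} lists finiteness statements obtained by combining Theorem~\ref{main1} with bounds quoted from the literature. We have nothing to add to that deduction and do not repeat it.

\subsection{Organization}
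In \S\ref{sec2}, we record the basic properties of $[f]$ and prove Theorem~\ref{main1}(iii). In \S\ref{sec3}, we prove the rest of Theorem~\ref{main1}, followed by Theorem~\ref{main2}(i). Theorem~\ref{main2}(ii) is proved in \S\ref{sec4}. The irreducible examples, in \S\ref{irred}, depend only on \S\ref{sec2}.

\section{Elementary considerations}\label{sec2}

The facts in this section are all in \cite[\S\S2--3]{BEGRS}; we include their proofs for completeness.

\subsection{Hermite's form as a resultant}
Identify $\uX$ with the binary form $\Phi=X_1X^{n-1}+X_2X^{n-2}Y+\dots+X_nY^{n-1}$. The product formula for the resultant reads
\begin{equation}\label{res}
[f](\uX)=\Res(F,\Phi).
\end{equation}
The right side is Sylvester's determinant, a polynomial over $\Z$ in the coefficients of $F$ and $\Phi$.

\begin{proof}[Proof of Theorem~\ref{main1}(iii)]
Let $G=\pm F\circ\gamma$ with $\gamma\in\GL_2(\Z)$. Then
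\[
\Res(G,\Phi\circ\gamma)=\pm(\det\gamma)^{n(n-1)}\Res(F,\Phi)=\pm\Res(F,\Phi),
\]
and $\Phi\mapsto\Phi\circ\gamma$ is an automorphism of the lattice $\Z^n$ of integral forms of degree $n-1$.
\end{proof}

\subsection{Discriminants and changes of basis}
For a product of $n$ linear forms in $n$ variables, define the discriminant to be the square of their determinant. It is unchanged by $\GL_n(\Z)$, and scaling the product by $\lambda$ multiplies it by $\lambda^2$. By Vandermonde's formula, $[f]$ has discriminant $D(f)$. Hence
\begin{equation}\label{disc}
[g](U\uX)=\lambda[f](\uX)\ \text{ with }\ U\in\GL_n(\Z)\quad\Longrightarrow\quad D(g)=\lambda^2D(f).
\end{equation}
In particular, the discriminant is constant on each Hermite equivalence class.

When $D(f)\neq0$, we put $M_f=\Z+\Z\alpha+\dots+\Z\alpha^{n-1}\subset K_f$. We write $N$ for the norm to $\Q$.

\begin{lem}\label{basis}
Let $f,g$ have degree $n$ and nonzero discriminant. Suppose that $M_g=\kappa\varphi(M_f)$ for an isomorphism $\varphi\colon K_f\to K_g$ and some $\kappa\in K_g^\times$. Then $[g](U\uX)=(g_0/f_0)^{n-1}N(\kappa)\,[f](\uX)$ for some $U\in\GL_n(\Z)$.
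\end{lem}

\begin{proof}
We have $[f]=f_0^{n-1}N(\alpha^{n-1}X_1+\dots+X_n)$, and likewise for $g$. Let $U$ be the change from the power basis of $M_g$ to the basis $\kappa\varphi(\alpha)^{n-1},\dots,\kappa\varphi(\alpha),\kappa$.
\end{proof}

\section{Interpretation of Hermite equivalence}\label{sec3}

\subsection{The invariant order and the lattice $M_f$}
Let $D(f)\ne0$, let $c_f>0$ be the content of $f$, and put $\OO_f=\{\xi\in K_f:\xi M_f\subseteq M_f\}$. The next lemma is known. Its proof is a shortened form of the argument in \cite[\S2]{E}.

\begin{lem}\label{order}
We have $R_f=\Z+c_f\OO_f$, so $R_f$ is a ring. Moreover, $I_f^{n-1}=M_f$ and
\[
D(f)=D(R_f)=c_f^{2n-2}D(\OO_f).
\]
\end{lem}

\begin{proof}
Let $1\le i\le n-1$ and $0\le j\le n-1$. If $i+j<n$, then clearly $\zeta_i\alpha^j\in M_f$. Otherwise $f(\alpha)=0$ gives $\zeta_i\alpha^j=-\sum_{k=i}^nf_k\alpha^{i+j-k}\in M_f$. Thus $R_f\subseteq\OO_f$.

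Suppose that $f$ is primitive, and let $\xi\in\OO_f\subseteq M_f$ have leading term $b\alpha^r$, where $r\le n-1$. We show that $\xi\in R_f$ by induction on $r$, the case $r=0$ being clear. If $r\ge1$, then $\xi\alpha^{n-r}\in M_f$, so $b\alpha^n\in M_f$. This says that $f_0\mid bf_k$ for all $k$, whence $f_0\mid b$. Now apply the induction hypothesis to $\xi-(b/f_0)\zeta_r$.

For general $f$, it follows that $\OO_f=R_{f/c_f}$ has basis $1,\zeta_1/c_f,\dots,\zeta_{n-1}/c_f$. Therefore $R_f=\Z+c_f\OO_f$, with index $c_f^{n-1}$ in $\OO_f$. The basis of $R_f$ is triangular in the powers of $\alpha$, with diagonal $1,f_0,\dots,f_0$, so $D(R_f)=D(f)$. Finally, $I_f^{n-1}=R_fM_f=M_f$.
\end{proof}

\subsection{The criterion for Hermite equivalence}

\begin{proof}[Proof of Theorem~\ref{main1}(i) and (ii)]
Suppose that $[g](U\uX)=\pm[f](\uX)$. Let $\sigma_1,\dots,\sigma_n$ be the homomorphisms $K_g\to\C$; together they embed $K_g$ in $\C^n$. For some basis $v_1,\dots,v_n$ of $M_g$, we have
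\[
[g](U\uX)=g_0^{n-1}\prod_{i=1}^n\bigl(\sigma_i(v_1)X_1+\dots+\sigma_i(v_n)X_n\bigr).
\]
By unique factorization in $\C[X_1,\dots,X_n]$, we can number the roots of $f$ so that $\sigma_i(v_k)=\kappa_i\alpha_i^{n-k}$ for all $i,k$, with $\kappa_i\ne0$. Then $\kappa=v_n$ is invertible, and $\alpha'=v_{n-1}/\kappa$ satisfies $\sigma_i(\alpha')=\alpha_i$ for all $i$. Hence $f(\alpha')=0$ and $v_k=\kappa(\alpha')^{n-k}$. So $\alpha\mapsto\alpha'$ defines a homomorphism $\varphi\colon K_f\to K_g$ with $M_g=\kappa\varphi(M_f)$. It is surjective, hence an isomorphism, and $\varphi(\OO_f)=\OO_g$. Since $D(f)=D(g)$, Lemma~\ref{order} gives $c_f=c_g$, and then $\varphi(R_f)=R_g$ and $I_g^{n-1}=\kappa\varphi(I_f^{n-1})$.

Conversely, suppose that $\varphi(R_f)=R_g$ and $I_g^{n-1}=\kappa\varphi(I_f^{n-1})$. By Lemmas~\ref{basis} and~\ref{order}, we have $[g](U\uX)=\lambda[f](\uX)$ for some $U\in\GL_n(\Z)$ and $\lambda\in\Q$, and also $D(f)=D(g)$. So $\lambda=\pm1$ by \eqref{disc}. This proves (i). Part (ii) follows, because $I_f=R_f=\Z[\alpha]$ when $f$ is monic.
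\end{proof}

\subsection{The ideal class cannot be ignored}
The following example proves Theorem~\ref{main2}(i). It replaces the one in \cite[\S3.5]{BEGRS}, which relies on the parametrization of quartic rings and on a machine test for principality.

\begin{thm}
The polynomials
\[
f=2X^4+X^3+4X^2+X+3\qquad\text{and}\qquad g=X^4+5X^2-X+4
\]
are irreducible, have prime discriminant $7537$, and satisfy $R_f\cong R_g$. They are not Hermite equivalent.
\end{thm}

\begin{proof}
The discriminant of a quartic is $(4I^3-J^2)/27$, where $I=12f_0f_4-3f_1f_3+f_2^2$ and $J=72f_0f_2f_4+9f_1f_2f_3-27f_0f_3^2-27f_1^2f_4-2f_2^3$. Here $(I,J)$ is $(85,1501)$ for $f$ and $(73,1163)$ for $g$, and both pairs give $7537$. The polynomial $g$ has no real root and is congruent to $X(X^3+X+1)$ modulo $2$, so it is irreducible. Let $\delta$ be a root and put $K=\Q(\delta)$. Note that
\[
g=(X^2+2)^2+X^2-X=(X^2+1)(X^2+4)-X,\qquad f=2(X^2+1)^2+X(X^2+1)+1.
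\]
Thus $\alpha=-(\delta^2+2)/\delta$ satisfies $\alpha^2+1=1/\delta$ and $f(\alpha)=0$. Hence $\Q(\alpha)=K$ and $f$ is irreducible. The orders $R_f$ and $R_g$ have prime discriminant, so both equal the ring of integers $\OO_K=\Z[\delta]$. In this Dedekind domain,
\[
I_f^2=(1,\alpha)^2=(1,\alpha^2)=(1/\delta).
\]

Suppose that $f$ and $g$ are Hermite equivalent. As $g$ is monic, $I_f^3$ is principal by Theorem~\ref{main1}(i). Then $I_f$ is principal, so $\delta$ is a unit times a square. The element $\varepsilon=\delta^2+1$ is a unit, because it divides $\delta=\varepsilon(\delta^2+4)$ and hence $\varepsilon-\delta^2=1$. So the classes of $-1,\varepsilon,\delta$ in $K^\times/K^{\times2}$ all lie in the image of $\OO_K^\times$. Since $K$ is totally complex, Dirichlet's unit theorem shows that $\OO_K^\times$ is the product of a finite cyclic group and $\Z$. Its image therefore has order at most $4$.

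We reach a contradiction by showing that these three classes are independent. The values $g(1)=9$, $g(-1)=11$, and $g(2)=38$ give homomorphisms from $\Z[\delta]$ to $\F_3$, $\F_{11}$, and $\F_{19}$. If $(-1)^i\varepsilon^j\delta^k$ is a square in $K$, then it is a square in $\Z[\delta]$, and the usual test by quadratic characters gives:
\[
\begin{array}{c|c|c|c}
\text{field}&\text{image of }(-1,\varepsilon,\delta)&\text{Legendre symbols}&\text{conclusion}\\ \hline
\F_3&(-1,2,1)&(-,-,+)&i+j\text{ is even}\\
\F_{11}&(-1,2,-1)&(-,-,-)&i+j+k\text{ is even}\\
\F_{19}&(-1,5,2)&(-,+,-)&i+k\text{ is even}
\end{array}
\]
Hence $i,j,k$ are all even, as required.
\end{proof}

\section{Examples}\label{sec4}

In this section, we prove Theorem~\ref{main2}(ii). Throughout, $n\ge4$. The discriminants in each family will be unbounded, so by \eqref{disc} each family meets infinitely many Hermite equivalence classes.

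\subsection{Reducible monic examples}
Following \cite[\S5.4]{BEGRS}, we multiply a polynomial and its reciprocal by $X$. For trinomials, inequivalence can be read off from a single coefficient.

\begin{thm}\label{red}
Let $t\ge3$ be an integer not divisible by $n-1$. Then
\[
f=X^n+tX^2+X\qquad\text{and}\qquad g=X^n+tX^{n-1}+X
\]
are Hermite equivalent and $\GL_2(\Z)$-inequivalent, and $|D(f)|\to\infty$ as $t\to\infty$.
\end{thm}

\begin{proof}
Put $m=n-1$, $h=X^m+tX+1$, and $h^*=X^mh(1/X)$, so that $f=Xh$ and $g=Xh^*$. Since $h(0)=h^*(0)=1$, the formula for the discriminant of a trinomial gives
\[
D(f)=D(g)=D(h)=\pm\bigl(m^m+(1-m)^{m-1}t^m\bigr).
\]
This is $\pm1$ modulo $m-1$, hence nonzero, and its absolute value tends to infinity with $t$. By the Chinese remainder theorem, $R_f\cong\Z\times\Z[X]/(h)$ and $R_g\cong\Z\times\Z[X]/(h^*)$. The class of $X$ is a unit in both quotients, and $X\mapsto X^{-1}$ identifies them. So $f$ and $g$ are Hermite equivalent by Theorem~\ref{main1}(ii).

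Suppose that $F(X,Y)=\pm G(aX+bY,dX+eY)$ with $ae-bd=\pm1$. Since $X$ divides $G$, the form $aX+bY$ divides $F$. But $h(\pm1)\ne0$, so $h$ has no rational root, and therefore $b=0$ and $a,e=\pm1$. Comparing coefficients of $X^2Y^{n-2}$ now gives $t=\pm(n-1)d$, contrary to the hypothesis.
\end{proof}

\subsection{Irreducible monic and non-monic examples}\label{irred}
Define the Lucas sequence $u_k\in\Z[Y]$ by
\[
u_0=0,\qquad u_1=1,\qquad u_{k+1}=u_k-Yu_{k-1}.
\]
For $k\ge1$, induction shows that $u_k(0)=1$ and $\deg u_k\le(k-1)/2$. Write $u=u_n$ and $v=u_{n-1}$.

\begin{thm}\label{family}
Let $c,t$ be coprime positive integers, and put $T=c^{n-1}t$. Assume that $T\equiv3\pmod4$ and that some prime $\ell$ divides $t$ exactly once. Let
\begin{align*}
f(X)&=cX^n+t\,u(cX-c^2X^2),\\
g(X)&=cX^n+t\,u(cX)\bigl((T+1)u(cX)-2cX\,v(cX)\bigr).
\end{align*}
\begin{itemize}
\item[$(i)$] The polynomials $f$ and $g$ are primitive and irreducible, of degree $n$ and leading coefficient $c$. Moreover, $|D(f)|\ge t$.
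\item[$(ii)$] They are Hermite equivalent.
\item[$(iii)$] They are not $\GL_2(\Z)$-equivalent.
\item[$(iv)$] If $t\not\equiv\pm x^n\pmod c$ for all $x\in\Z$, then no monic polynomial is Hermite equivalent to $f$.
\end{itemize}
\end{thm}

\subsubsection{The basic identity}
We have $f(X)=c^{1-n}P(cX)$ and $g(X)=c^{1-n}Q(cX)$, where
\[
P(Z)=Z^n+Tu(Z-Z^2),\qquad Q(Y)=Y^n+Tu(Y)\bigl((T+1)u(Y)-2Yv(Y)\bigr).
\]
Set $Y=Z-Z^2$, and abbreviate $u(Y)$ and $v(Y)$ to $u$ and $v$. From $Z^2=Z-Y$, induction gives the classical identity $Z^k=u_k(Y)Z-Yu_{k-1}(Y)$. Since $Y$ is unchanged by $Z\mapsto1-Z$, we obtain
\[
Z^n=uZ-Yv\qquad\text{and}\qquad(1-Z)^n=u\cdot(1-Z)-Yv.
\]
The first of these equations, their difference, and their sum yield, respectively,
\begin{align}
P(Z)&=(Z+T)u-Yv,\label{A}\\
P(1-Z)&=Z^n+(T+1-2Z)u,\label{B}\\
P(Z)P(1-Z)&=Y^n+Tu\cdot(u-2Yv)+T^2u^2=Q(Y).\label{C}
\end{align}

\subsubsection{Primitivity and irreducibility}
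By the bound on $\deg u_k$, both $f$ and $g$ have leading term $cX^n$. Both are congruent to $t$ modulo $c$, so they are primitive. Both are congruent to $cX^n$ modulo $t$, and their constant terms are $t$ and $t(T+1)$, so they are Eisenstein at $\ell$. Finally, $D(f)\equiv D(cX^n)=0\pmod t$ and $D(f)\ne0$. This proves (i).

\subsubsection{Hermite equivalence}
Let $\alpha$ be a root of $f$, and put
\[
\beta=\alpha-c\alpha^2,\qquad\theta=c\alpha,\qquad\eta=c\beta=\theta-\theta^2.
\]
Then $P(\theta)=0$, so \eqref{C} gives $Q(\eta)=0$, that is, $g(\beta)=0$. We may thus identify both $K_f$ and $K_g$ with $K=\Q(\alpha)=\Q(\beta)$. By Lemma~\ref{basis}, it suffices to show that $M_f=M_g$. Since both leading coefficients equal $c$, the lattice $M_f$ is a $\Z[\theta]$-module and $M_g$ is a $\Z[\eta]$-module.

For $0\le k\le n-1$, we have $\beta^k=(1-\theta)^k\alpha^k\in M_f$. Hence $M_g\subseteq M_f$.

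For the other inclusion, work in $\Z[\eta]$. The equation $Q(\eta)=0$ shows that $u(\eta)$ divides $\eta^n$. Since $u(\eta)\equiv1\pmod\eta$, it follows that $u(\eta)$ is a unit. Setting $Z=\theta$ in \eqref{A} and dividing by $c\,u(\eta)$, we find that
\[
\alpha+c^{n-2}t=w\beta,\qquad\text{where }w=v(\eta)/u(\eta)\in\Z[\eta].
\]
Thus $(\alpha+c^{n-2}t)^k=w^k\beta^k\in M_g$ for $0\le k\le n-1$. These elements span $M_f$, which proves (ii).

\subsubsection{$\GL_2(\Z)$-inequivalence}
We claim that $f$ has exactly one root in $\Q_2$. It is equivalent to prove this for $P(1-Z)$. Write $T+1=4s$. A root $z\in\Q_2$ of $P(1-Z)$ lies in $\Z_2$, because $P$ is monic. Then $z^n\equiv0\pmod2$ by \eqref{B}, so $z\in2\Z_2$. Using \eqref{B} again, we get
\[
\tfrac14P(1-2W)=2^{n-2}W^n+(s-W)\,u(2W-4W^2)\equiv s-W\pmod2.
\]
By Hensel's lemma, a simple root modulo $2$ lifts uniquely to $\Z_2$. So this polynomial has exactly one root in $\Z_2$, and the claim follows.

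Consequently $K$ embeds in $\Q_2$, and $\alpha$ is the only root of $f$ in $K$. Suppose that $G(X,Y)=\pm F(aX+bY,dX+eY)$ with $ae-bd=\pm1$. Then $(a\beta+b)/(d\beta+e)$ is a root of $f$ in $K$, so it equals $\alpha$. Substituting $\beta=\alpha-c\alpha^2$ gives
\[
-cd\,\alpha^3+(d+ac)\alpha^2+(e-a)\alpha-b=0.
\]
As $\alpha$ has degree $n\ge4$, this forces $d=a=0$, a contradiction. This proves (iii).

\subsubsection{Proper non-monicity}
Since $F\equiv tY^n\pmod c$, equation \eqref{res} gives
\[
[f](\uX)\equiv\Res(tY^n,\Phi)=t^{n-1}X_1^n\pmod c.
\]
A monic polynomial $h$ satisfies $[h](0,\dots,0,1)=1$. If it is Hermite equivalent to $f$, then $[f]$ takes one of the values $\pm1$ on $\Z^n$. So $t^{n-1}x^n\equiv\pm1\pmod c$ for some $x\in\Z$, and then $t\equiv\pm(tx)^n\pmod c$. This proves (iv) and completes the proof of Theorem~\ref{family}.\qed

\subsubsection{Choice of the parameters}

\begin{proof}[Proof of Theorem~\ref{main2}(ii)]
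Theorem~\ref{red} settles the reducible case. For the monic irreducible case, apply Theorem~\ref{family} with $c=1$ and any positive $t\equiv3\pmod{36}$.

For the non-monic case, take $c=2^n+1$. The residues $1,4,16$ are distinct $n$th roots of unity modulo $c$, so the $n$th powers have index at least $3$ in $(\Z/c\Z)^\times$. Hence some unit $t_0$ modulo $c$ is not of the form $\pm x^n$. Choose a prime $\ell\nmid2c$. By the Chinese remainder theorem, infinitely many positive integers $t$ satisfy
\[
t\equiv3\pmod4,\qquad t\equiv t_0\pmod c,\qquad t\equiv\ell\pmod{\ell^2}.
\]
Since $c\equiv1\pmod4$, all four parts of Theorem~\ref{family} apply to each such $t$. By part (iv) and Theorem~\ref{main1}(iii), both $f$ and $g$ are properly non-monic. In both irreducible cases $|D(f)|\ge t$, so the discriminants are unbounded.
\end{proof}

\begin{remark}
For $n=4$ we have $u=1-2Y$ and $v=1-Y$. The choices $(c,t)=(1,3)$ and $(5,3)$ give the pairs
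\begin{alignat*}{2}
f&=X^4+6X^2-6X+3,&\qquad g&=X^4-12X^3+66X^2-54X+12;\\
f&=5X^4+150X^2-30X+3,&\qquad g&=5X^4-1500X^3+113250X^2-22590X+1128.
\end{alignat*}
The second pair is properly non-monic.
\end{remark}

\begin{remark}
Both our construction and that of \cite{BEGRS} invert the substitution $Y=Z-Z^2$ to order $n$. In \cite{BEGRS} this is done by truncating the power series $Z=Y+Y^2+2Y^3+5Y^4+\cdots$. Our $Yv/u$ is instead a convergent of the continued fraction $Z=Y/(1-Y/(1-\cdots))$. This choice gives the closed form \eqref{B}, from which the unique $2$-adic root can be read off.
\end{remark}

\end{document}
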